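\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\LA}{\left\langle}
\newcommand{\RA}{\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Whitham's Instability Criterion for Periodic Conduit Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Johnson and Perkins: a periodic traveling wave of the conduit equation can be spectrally stable only if the Whitham modulation system has real characteristic speeds at that wave. Integrating the linearized conservation laws from one crest to the next, we find that, in suitable coordinates, the period map of the spectral problem is exactly $I-\lambda J(\lambda)$. Here $J$ is entire and $J(0)$ is, up to inversion and an affine change, the Whitham matrix. The theorem then follows from the inverse function theorem. The proof uses no generalized kernels, adjoint bases, spectral projections or determinant expansions.
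\end{abstract}

\section{Introduction}\label{S:intro}

We are concerned with the stability of periodic traveling waves of the conduit equation
\begin{equation}\label{e:conduit}
\mathcal N(u):=u_t+(u^2)_x-\left(u^2(\ln u)_{xt}\right)_x=0.
\end{equation}
The unknown $u(x,t)>0$ is the cross-sectional area of a column of buoyant fluid surrounded by a much more viscous one \cite{OC86}. Slowly modulated wave trains are observed in such columns in the laboratory \cite{MLASH16}, and Maiden and Hoefer \cite{MH16} studied them by means of Whitham's formal averaging method \cite{W65}. That method predicts that a wave train is unstable whenever the averaged equations have a non-real characteristic speed. Johnson and Perkins \cite[Theorem 3.1]{JP20} proved this prediction for \eqref{e:conduit}, and our purpose is to give a simpler proof of their theorem.

Results of this kind have been reached along two routes. The first is through the periodic Evans function. It was taken by Oh and Zumbrun \cite{OZ03,OZ06} and Serre \cite{Serre05} for viscous conservation laws, and by Bronski, Johnson and Zumbrun \cite{BrJ10,JZ10} for generalized KdV equations. One expands the columns of a determinant in the spectral parameter, the translational column to second order, and identifies the leading homogeneous polynomial with the Whitham dispersion relation. The second route is through perturbation theory for Bloch operators. It is followed in \cite{BNR14,JP20} and, more recently, in \cite{CMP,JO,JOP}. One constructs dual bases for the generalized kernels of the linearization and its adjoint, expands the operator to second order in the Bloch frequency, and compares the reduced matrix with the Whitham matrix entry by entry. On both routes the difficulty is a Jordan block, generated by translations, which forces the calculation beyond first order.

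Here the expansions are replaced by an exact identity. We describe a perturbation by the changes it produces in the height, the curvature and the \emph{velocity} of a crest. Because the velocity is used in place of the position, the Jordan block never appears in the period map. In these coordinates the conservation laws, integrated over one period, say precisely that the period map is $I-\lambda J(\lambda)$; see Proposition \ref{P:period}. Only the value $J(0)$ is needed, and it is given by the chain rule. The argument also dispenses with the two auxiliary conditions $T_a\neq0$ and $\{T,M\}_{a,E}\neq0$ assumed in \cite[Section 4]{JP20}.

Several ingredients are borrowed. Integrating linearized conservation laws over a period, and solving the problem at $\lambda=0$ by differentiating the family of waves, are the basic devices of \cite{OZ03,Serre05}, which we regard as the closest earlier work. Our weighting of the translational coordinate by $\lambda$ is a counterpart of its weighting by the Bloch frequency in \cite{BNR14,JP20}. The form \eqref{e:whitham2} of the modulation equations goes back to Whitham's treatment of KdV \cite{W65}. What we add is the exact formula for the period map and the resulting shortcut.

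The paper is arranged as follows. Section \ref{S:basic} records the conservation laws and the family of periodic waves. Section \ref{S:whitham} recalls the Whitham system and states the main result, Theorem \ref{T:main}. The period map is computed in Section \ref{S:rigorous}, and the theorem is proved in Section \ref{S:proof}. Section \ref{S:origin}, which is not needed for that proof, describes all of the spectrum near the origin and gives a partial converse. Numbered references to \cite{JP20} are to its arXiv text.

\section{Basic Properties of the Conduit Equation}\label{S:basic}

\subsection{Conservation Laws \& Fluxes}

Equation \eqref{e:conduit} has two known conservation laws \cite{H96}. We list them together with the trivial law $\partial_t1+\partial_x0=0$, which will keep track of the wavelength. Define the vectors
\[
\rho[u]:=\left(1,\ u,\ u^{-1}+u^{-2}u_x^2\right),\qquad
g(u):=\left(0,\ u^2,\ -2\ln u\right),\qquad h(u):=\left(0,\ -u^2,\ 1\right).
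\]
Then every smooth positive function $u$ satisfies
\begin{equation}\label{e:cons}
\rho[u]_t+\big(g(u)+h(u)(\ln u)_{xt}\big)_x=\left(0,\ 1,\ -u^{-2}\right)\mathcal N(u).
\end{equation}
The first two components are immediate. In the third, with $\ell=\ln u$, both sides equal $-e^{-\ell}\ell_t+2\ell_x\ell_{xt}+\ell_{xxt}-2\ell_x$. In the traveling coordinate $z=x-ct$, the left side of \eqref{e:cons} becomes
\begin{equation}\label{e:cons_moving}
\rho[u]_t+\big(\Phi[u]+h(u)(\ln u)_{zt}\big)_z,\qquad
\Phi[u]:=g(u)-c\,h(u)(\ln u)_{zz}-c\,\rho[u].
\end{equation}
Note that $\Phi$ is a function of $(u,u_z,u_{zz},c)$ in which $u_z$ enters only through $u_z^2$.

\subsection{Periodic Traveling Waves}\label{S:exist}

A positive function $\phi(x-ct)$ with $c>0$ solves \eqref{e:conduit} if and only if
\begin{equation}\label{e:profile}
\left(c\phi-\phi^2+c(\phi')^2-c\phi\phi''\right)'=0.
\end{equation}
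This is a nonsingular third order ODE which is invariant under reflections and is solved by constants. By uniqueness, a non-constant solution is even about each of its critical points, and $\phi''\neq0$ at these points. For $p=(\alpha,\beta,c)$, let $\phi(\cdot\,;p)$ be the even solution with
\[
\phi(0)=\alpha,\qquad\phi'(0)=0,\qquad\phi''(0)=\beta.
\]

Suppose that $\phi_0=\phi(\cdot\,;p_0)$ is non-constant, positive and periodic. The first positive zero of $\phi_0'$ is simple, so it persists and depends smoothly on $p$ near $p_0$. Calling it $T(p)/2$ and reflecting, we see that $\phi(\cdot\,;p)$ has fundamental period $T(p)$. Conversely, any wave close to $\phi_0$ has a critical point near $0$, and so is a translate of some $\phi(\cdot\,;p)$. Thus $p$ is a chart on the manifold of nearby waves modulo translation. We refer to the points $z\in T\mathbb Z$ as crests, although the sign of $\beta$ plays no role.

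By \eqref{e:cons} and \eqref{e:cons_moving}, the flux $\Phi[\phi]$ is independent of $z$. Evaluating it at $z=0$ gives
\begin{equation}\label{e:F}
\Phi[\phi]\equiv F(p):=g(\alpha)-c\,\frac{\beta}{\alpha}\,h(\alpha)-c\,r,\qquad
r:=\rho[\phi](0)=\left(1,\alpha,\alpha^{-1}\right).
\end{equation}
Explicitly, $F=\left(-c,\ \alpha^2+c\alpha\beta-c\alpha,\ -2\ln\alpha-c(\beta+1)/\alpha\right)$, so that
\begin{equation}\label{e:detF}
\det DF=\det\begin{pmatrix}0&0&-1\\ 2\alpha+c\beta-c&c\alpha&*\\ (c\beta+c-2\alpha)/\alpha^2&-c/\alpha&*\end{pmatrix}=\frac{2c^2\beta}{\alpha}\neq0,
\end{equation}
where $D$ denotes the Jacobian matrix with respect to $p$. (In terms of the parameters $(a,E,c)$ of \cite{JP20} one has $F=(-c,-2cE,1+2ca)$, so the two charts are equivalent.) Finally, we set
\begin{equation}\label{e:W}
W(p):=\int_0^{T(p)}\rho[\phi(\cdot\,;p)]\,dz,\qquad J_0:=(DF)^{-1}DW.
\end{equation}
The first component of $W$ is the period, and $J_0$ is a real $3\times3$ matrix.

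\section{The Whitham Modulation Equations}\label{S:whitham}

Write $\LA\cdot\RA$ for the mean over a period, and put
\[
k=1/T,\qquad M=\LA\phi\RA,\qquad Q=\LA\phi^{-1}+\phi^{-2}(\phi')^2\RA,
\]
so that $W=(1,M,Q)/k$. In slow variables $(X,S)$, the Whitham system for \eqref{e:conduit} is \cite{MH16,JP20}
\begin{equation}\label{e:whitham}
k_S+(kc)_X=0,\qquad M_S+\LA\phi^2-2c(\phi')^2\RA_X=0,\qquad Q_S-\LA2\ln\phi\RA_X=0.
\end{equation}
Its formal derivation will not be needed. To regard \eqref{e:whitham} as an evolution system for $(k,M,Q)$, one assumes that these quantities parameterize the nearby waves, that is, that $p\mapsto(k,M,Q)$ is a local diffeomorphism. Equivalently, $\det DW\neq0$. The characteristic speeds are then the eigenvalues of the Jacobian of the three fluxes in \eqref{e:whitham} with respect to $(k,M,Q)$.

\begin{lemma}\label{L:speeds}
If $\det DW\neq0$, the characteristic speeds of \eqref{e:whitham} are the numbers $V=c+T/\kappa$, where $\kappa$ runs over the eigenvalues of $J_0$.
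\end{lemma}

\begin{proof}
We have $kW=(1,M,Q)$ and, integrating by parts,
\[
F+ckW=\LA g(\phi)-c\,h(\phi)(\ln\phi)''\RA=\left(0,\ \LA\phi^2-2c(\phi')^2\RA,\ -\LA2\ln\phi\RA\right).
\]
Now consider the identity
\[
(kW)_S+(F+ckW)_X=\big(k_S+(kc)_X\big)W+k\big(W_S+cW_X+TF_X\big).
\]
On the left, the first component vanishes identically and the other two are the left sides of the last two equations in \eqref{e:whitham}. Hence an invertible linear combination of the equations turns \eqref{e:whitham} into
\begin{equation}\label{e:whitham2}
W_S+cW_X+TF_X=0,
\end{equation}
which is the system $p_S+\left(cI+TJ_0^{-1}\right)p_X=0$.
\end{proof}

We can now state the theorem of Johnson and Perkins. As in \cite{JP20}, a wave is \emph{spectrally stable} if the $L^2(\RM)$-spectrum of the linearized operator $A$, recalled in Section \ref{S:setup}, does not meet the open right half plane.

\begin{theorem}\label{T:main}
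Let $\phi_0$ be an even, strictly positive, periodic traveling wave of \eqref{e:conduit} with fundamental period $1/k_0$ and speed $c_0>0$. Assume that the nearby periodic waves form a three-dimensional manifold parameterized by $(k,M,Q)$. If $\phi_0$ is spectrally stable, then the Whitham system \eqref{e:whitham} is weakly hyperbolic at $\phi_0$; that is, all of its characteristic speeds there are real.
\end{theorem}

\section{The Spectral Problem}\label{S:rigorous}

From now on all quantities are evaluated at $p=p_0$, and we write $\phi$ and $c$ for $\phi_0$ and $c_0$.

\subsection{Linearization \& Bloch Waves}\label{S:setup}

Linearizing \eqref{e:conduit} about $\phi$ in the traveling frame, and seeking solutions $e^{\lambda t}v(z)$, leads to
\begin{equation}\label{e:spec}
\lambda Gv=(Lv)',
\end{equation}
where
\[
Gv:=v-\left(\phi^2(v/\phi)'\right)'=v+\phi''v-\phi v'',\qquad
Lv:=(c-2\phi-c\phi'')v+2c\phi'v'-c\phi v''.
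\]
The operator $y\mapsto G(\phi y)=\phi y-(\phi^2y')'$, with domain $H^2(\RM)$, is self-adjoint and bounded below by $\min\phi>0$. Thus $G^{-1}$ is bounded on $L^2(\RM)$. The linearized operator is $A:=G^{-1}\partial_zL$, with domain $H^1(\RM)$. We need only the easy half of Floquet theory.

\begin{lemma}\label{L:bloch}
If \eqref{e:spec} has a solution $v\neq0$ with $v(z+T)=e^{i\xi T}v(z)$ for some $\xi\in\RM$, then $\lambda$ belongs to the spectrum of $A$.
\end{lemma}

\begin{proof}
Fix $0\neq\chi\in C_c^\infty(\RM)$ and let $v_n(z)=\chi(z/n)v(z)$. Since $|v|$ is periodic, $\|v_n\|_{L^2}\to\infty$. The function $(\lambda G-\partial_zL)v_n$ is $\mathcal O(1/n)$ and is supported in an interval of length $\mathcal O(n)$. As $G^{-1}$ is bounded, $\|(\lambda-A)v_n\|_{L^2}\to0$.
\end{proof}

\subsection{The Period Map}

Equation \eqref{e:spec} is a nonsingular third order ODE with $T$-periodic coefficients. Its solutions form a three-dimensional space, on which the period map $v\mapsto v^+:=v(\cdot+T)$ acts. For $\lambda\neq0$, we use on this space the coordinates
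\begin{equation}\label{e:q}
q(v):=\left(v(0),\ v''(0),\ -\lambda v'(0)/\beta\right)\in\CM^3.
\end{equation}
The perturbation $e^{\lambda t}v$ displaces the crest at $z=0$ by $-e^{\lambda t}v'(0)/\beta$ to first order, so $q(v)$ records the change in the height, curvature and velocity of that crest.

\begin{proposition}\label{P:period}
There is an entire $3\times3$ matrix function $J$, with $J(0)=J_0$, such that for every $\lambda\neq0$ and every solution $v$ of \eqref{e:spec},
\begin{equation}\label{e:period}
q(v^+)=\big(I-\lambda J(\lambda)\big)\,q(v).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: integrate the conservation laws.} Let $R$ and $K$ be the linearizations of $\rho[\cdot]$ and $\Phi[\cdot]$ at $\phi$. Linearize \eqref{e:cons}, written in the form \eqref{e:cons_moving}, in the direction $e^{\lambda t}v$. The right side contributes nothing, because $\phi$ solves \eqref{e:conduit} and $v$ solves \eqref{e:spec}. Hence
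\begin{equation}\label{e:lincons}
\lambda Rv+\big(Kv+\lambda h(\phi)(v/\phi)'\big)'=0.
\end{equation}
Since $\phi'(0)=0$ and $\Phi$ is even in $u_z$, we have $Kv(0)=F_\alpha v(0)+F_\beta v''(0)$. Moreover $F_c=-(\beta/\alpha)h(\alpha)-r$ by \eqref{e:F}. The flux in \eqref{e:lincons} at $z=0$ is therefore
\[
F_\alpha v(0)+F_\beta v''(0)+\lambda h(\alpha)\frac{v'(0)}{\alpha}=DF\,q(v)-\lambda\frac{v'(0)}{\beta}\,r.
\]
At $z=T$ the same formula holds with $v^+$ in place of $v$. Integrating \eqref{e:lincons} over $[0,T]$ gives
\begin{equation}\label{e:balance}
DF\,\big(q(v^+)-q(v)\big)=-\lambda\,m(v),\qquad
m(v):=\int_0^TRv\,dz-\frac{v'(T)-v'(0)}{\beta}\,r.
\end{equation}

\emph{Step 2: remove the translation.} The linear functional $m$ does not depend on $\lambda$. It vanishes on $\phi'$, since $R\phi'=(\rho[\phi])'$ and $\phi$ is periodic. Given $q\in\CM^3$ and \emph{any} $\lambda\in\CM$, let $w$ solve
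\begin{equation}\label{e:w}
(Lw)'=\lambda Gw-q_3G\phi',\qquad w(0)=q_1,\quad w'(0)=0,\quad w''(0)=q_2,
\end{equation}
and define $J(\lambda)q:=(DF)^{-1}m(w)$, using \eqref{e:detF}. This is linear in $q$, and it is entire in $\lambda$ by analytic dependence of linear ODEs on parameters. For $\lambda\neq0$, put
\[
v=w-\lambda^{-1}q_3\phi'.
\]
Then $v$ solves \eqref{e:spec}, because $L\phi'=0$ by \eqref{e:profile}. Also $q(v)=q$, because $\phi'(0)=\phi'''(0)=0$ and $\phi''(0)=\beta$. Every solution of \eqref{e:spec} thus arises in this way. Since $m(v)=m(w)$, the identity \eqref{e:balance} is \eqref{e:period}.

\emph{Step 3: set $\lambda=0$.} Let $q\in\RM^3$, and let a dot denote the derivative with respect to $p$ in the direction $q$. Differentiating \eqref{e:profile} gives $(L\dot\phi)'+q_3G\phi'=0$, and $\dot\phi$ has the initial data in \eqref{e:w}. So $w=\dot\phi$ when $\lambda=0$. Differentiating $\phi'(T(p);p)=0$ gives $w'(T)=-\beta\dot T$, and therefore
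\[
m(w)=\int_0^TR\dot\phi\,dz+\dot T\,r=\dot W=DW\,q.
\]
This says that $J(0)=J_0$.
\end{proof}

\begin{remark}
The identity \eqref{e:balance} has a nonlinear origin. Suppose a solution of \eqref{e:conduit} has nondegenerate crests at $x=x_n(t)$, and let $p_n$ be the value of $(u,u_{xx},dx_n/dt)$ at the $n$th crest. There $u_x=0$ and $u_{xt}=-u_{xx}\,dx_n/dt$, so \eqref{e:cons} yields
\[
\frac{d}{dt}\int_{x_n}^{x_{n+1}}\rho[u]\,dx+F(p_{n+1})-F(p_n)=0.
\]
This exact balance is the analogue of \eqref{e:whitham2} in which $T\partial_X$ is replaced by a difference between neighboring crests. Its linearization is \eqref{e:balance}.
\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Suppose that \eqref{e:whitham} has a non-real characteristic speed $V$. By Lemma \ref{L:speeds}, $V=c+T/\kappa$ for a non-real eigenvalue $\kappa$ of $J_0$. As $J_0$ is a real $3\times3$ matrix, $\kappa$ is simple, so it continues to an eigenvalue $\kappa(\lambda)$ of $J(\lambda)$ that is analytic near $\lambda=0$. By Proposition \ref{P:period},
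\[
\sigma(\lambda):=1-\lambda\kappa(\lambda)
\]
is an eigenvalue of the period map for all small $\lambda\neq0$. Since $\sigma(0)=1$ and $\sigma'(0)=-\kappa\neq0$, the inverse function theorem solves $\sigma(\lambda)=e^{i\xi T}$ for all small real $\xi$, with
\[
\lambda(\xi)=-\frac{i\xi T}{\kappa}+\mathcal O(\xi^2)=i\xi(c-V)+\mathcal O(\xi^2).
\]
For small $\xi\neq0$, Lemma \ref{L:bloch} places $\lambda(\xi)$ in the spectrum of $A$. Its real part is $\xi\operatorname{Im}V+\mathcal O(\xi^2)$, which is positive when $\xi$ is small and has the sign of $\operatorname{Im}V$. Hence $\phi_0$ is spectrally unstable. \qed

\begin{remark}
The assumption $\det DW\neq0$ was used only to define the characteristic speeds. With or without it, a non-real eigenvalue of $J_0$ implies instability.
\end{remark}

\section{The Spectrum Near the Origin}\label{S:origin}

Proposition \ref{P:period} also gives the first order asymptotics of all three spectral branches, obtained in \cite[Section 4]{JP20}. Combined with a standard reflection argument (see \cite{BrJ10}, for example), it shows that strict hyperbolicity is sufficient for stability near the origin. Stability in the hyperbolic regime is raised as a question in \cite[Section 6]{JP20}.

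\begin{corollary}\label{C:origin}
Let $\phi_0$ be as in Theorem \ref{T:main}, not necessarily stable, and let $V_1,V_2,V_3$ be the characteristic speeds, repeated according to multiplicity. Near the origin, the spectrum of $A$ consists of three branches
\[
\lambda_j(\xi)=i\xi(c-V_j)+o(\xi),\qquad \xi\in\RM,\quad|\xi|\ll1.
\]
If the $V_j$ are real and distinct, these branches lie on the imaginary axis.
\end{corollary}

\begin{proof}
We first note the converse of Lemma \ref{L:bloch}. If the period map has no eigenvalue of modulus one, then \eqref{e:spec} and its adjoint have exponential dichotomies on $\RM$. So $\lambda G-\partial_zL$ is an isomorphism $H^3\to L^2$ and, by duality, $L^2\to H^{-3}$. By interpolation it is an isomorphism $H^1\to H^{-2}$. Since $G:L^2\to H^{-2}$ is also an isomorphism, $\lambda$ is in the resolvent set of $A$.

The spectrum therefore consists of the zeros, for real $\xi$, of the characteristic polynomial of the period map evaluated at $e^{i\xi T}$. By \eqref{e:period}, and by continuity at $\lambda=0$, this function is
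\[
\Delta(\lambda,\xi)=\det\big((1-e^{i\xi T})I-\lambda J(\lambda)\big).
\]
In particular, only small $\xi$ (modulo $2\pi/T$) contribute small zeros $\lambda$. The function $\Delta(\lambda,0)=-\lambda^3\det J(\lambda)$ vanishes to order exactly three at the origin. By Rouch\'e's theorem, $\Delta(\cdot,\xi)$ has exactly three zeros in a fixed small disc about $0$ when $\xi$ is small. As $\xi\to0$, we have
\[
\xi^{-3}\Delta(\xi\mu,\xi)\to\det(-iTI-\mu J_0)
\]
locally uniformly in $\mu$. By Lemma \ref{L:speeds} the limit has the zeros $i(c-V_j)$, and Hurwitz's theorem gives the stated asymptotics.

Finally, $G$ and $L$ have real coefficients and commute with $z\mapsto-z$, because $\phi$ is even. If $v$ solves \eqref{e:spec} with multiplier $e^{i\xi T}$, then $\overline{v(-z)}$ solves it with $-\overline\lambda$ in place of $\lambda$ and with the same multiplier. So $\lambda\mapsto-\overline\lambda$ maps the set $\{\lambda_j(\xi)\}_{j=1}^3$ to itself. When the $V_j$ are real and distinct, it moves each of these points by $o(\xi)$, while their mutual distances are of exact order $|\xi|$. For small $\xi$ it must then fix each of them.
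\end{proof}

\end{document}
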